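\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}
\newcommand{\eps}{\epsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}}
\newcommand{\ep}{\hfill$\blacksquare$\par\medskip}

\begin{document}

\title{Thouless Formula and Absolutely Continuous Spectrum for Ergodic Unitary Operators without Band Structure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

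\begin{abstract}
We prove a Thouless formula for every ergodic unitary operator on $l^2(\Z;\C^d)$ whose matrix elements decay exponentially away from the diagonal. No transfer matrices, independence or non-degeneracy are required. The formula also holds on the spectrum, wherever the logarithmic potential of the density of states is finite. It contains a second measure, which cannot be omitted and which we identify for all band matrices. For periodically driven Schr\"odinger operators we compute the renormalized sum of the infinitely many Lyapunov exponents, for all couplings outside a set of zero capacity. Finally, we show that the multiplicity of the absolutely continuous spectrum is the number of vanishing exponents. This last statement fails for subexponential decay.
\end{abstract}

\section{Introduction}

The long time behaviour of a periodically driven quantum system is governed by its monodromy operator. For disordered systems in one dimension, this operator is often modelled by a random five-diagonal unitary matrix, as in the work of Bourget, Howland and Joye \cite{bhj}. The eigenvalue equation is then solved by $2\times2$ transfer matrices. Joye \cite{j} proved that their Lyapunov exponent $\gamma$ and the density of states $dk$ satisfy the Thouless formula
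\begin{equation}\label{joye}
\gamma(z)=2\int_\T\ln|z-e^{i\lambda}|\,dk(\lambda)+\ln(1/t^2)-\ln|z|,
\end{equation}
where $t$ is the transition coefficient of the model. An actual monodromy operator, however, is usually not a band matrix, even if the hamiltonian couples nearest neighbours only. Moreover, a general unitary band matrix has singular outer blocks, so that the usual transfer matrices are not available for it either.

Formulas like (\ref{joye}) are known for other models with transfer matrices: CMV matrices \cite{si}, coined quantum walks \cite{asw}, the Chalker--Coddington model on a cylinder \cite{abj}, and block Jacobi matrices with invertible hopping \cite{cs,ks,chs,oc}. For the latter, the multiplicity of the a.c.\ spectrum is the number of vanishing exponents \cite{ks,oc}. Boumaza and Marin \cite{bm} proved the corresponding upper bound for random scattering zippers. Reduced transfer matrices for singular hopping are constructed, under structural hypotheses, in \cite{sb}.

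The closest results at infinite range concern self-adjoint quasi-periodic operators. Ge, Jitomirskaya, You and Zhou \cite{gjyz} define exponents for the Aubry duals of analytic one-frequency Schr\"odinger operators as limits over finite range truncations, and prove a multiplicative Jensen formula for them. Li, Wang, You and Zhou \cite{lwyz} obtain a Thouless formula, local in the energy, for a finite dimensional center cocycle. Ge, Jitomirskaya and You \cite{gjy1,gjy2} develop Kotani theory for infinite range duals, again by means of a finite dimensional center.

Our purpose is to treat all ergodic unitary operators with exponentially decaying matrix elements, over an arbitrary ergodic system, where no dominated splitting need exist. We define the Lyapunov exponents as the decay rates of the singular values of the transmission through a long box. We prove that they exist and satisfy a Thouless formula (Theorem \ref{main}). For band matrices it takes a closed form which contains (\ref{joye}) (Corollary \ref{band}). For the monodromy operator of a driven Schr\"odinger operator with hopping $\kappa$ and period one, it leads to
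\[
\lim_{j\to\infty}\Big(\gamma_1(z)+\dots+\gamma_j(z)-j\ln\frac{\pi j}{e\kappa}\Big)
=\int_\T\ln|z-e^{i\lambda}|\,dk(\lambda)-\frac12\ln|z|,
\]
under the conditions of Theorem \ref{driven}. We then use the general formula to extend the theorem of Kotani and Simon \cite{ks} to the whole class (Theorem \ref{kotani}).

The main tool is the imaginary gauge field of Hatano and Nelson \cite{hn}. When invertible transfer matrices exist, the link between determinants and truncated sums of exponents is known from Deninger \cite{de} and Molinari \cite{mo}, and our identity (\ref{jensen}) has the same shape as the formula of \cite{gjyz}. Our proof uses no cocycle. It rests on the fact that Szeg\H{o}'s limit theorem controls the small singular values of finite volume operators, even on the spectrum.

Section 2 introduces the operators and their exponents, and Section 3 contains the finite volume estimates. Section 4 is devoted to the Thouless formula and Section 5 to the a.c.\ spectrum. Two proofs are deferred to an Appendix.

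\section{The Model}

Let $S$ be an invertible, ergodic, measure preserving map of a probability space $(\Omega,\mathbb P)$. We identify an operator $A$ on $l^2(\Z;\C^d)$ with its $d\times d$ blocks $A(n,m)$. We denote by $X$ the position operator and by $\chi_I$ the projector on the sites $I\subset\Z$. The singular values of a compact operator are $\mu_1\ge\mu_2\ge\cdots$, and $\|\cdot\|_1$, $\|\cdot\|_2$ are the trace and Hilbert--Schmidt norms.

A measurable, essentially bounded family $A_\omega$ is {\em covariant} if $A_\omega(n+1,m+1)=A_{S\omega}(n,m)$. We usually omit $\omega$. Our only standing hypothesis is the following.

\head{(H)} {\em $U_\omega$ is covariant and unitary, and there is $a\in(0,\infty]$ such that, for every $b<a$,
$\|U_\omega(n,m)\|\le C_b\,e^{-b|n-m|}$ with $C_b$ non-random.}
\medskip

Band matrices satisfy (H) with $a=\infty$. So do the monodromy operators of bounded covariant hamiltonians $H(t)$ of finite range, because $e^{sX}H(t)e^{-sX}$ is bounded for all $s$.

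Let $\varphi:\Z\to\R$ have Lipschitz constant $b<a$, and let $I,J$ be disjoint intervals, finite or not. Summing over matrix elements gives
\begin{equation}\label{trace}
\|\chi_I\,e^{\varphi(X)}Ue^{-\varphi(X)}\chi_J\|_1\le C(b).
\end{equation}

\subsection{Ergodic properties}

The covariant operators form a finite von Neumann algebra with trace $\tau(A)=\E\tr A(0,0)$, so that $\tau(1)=d$. Let $\cD(A)=\tau(\ln|A|)\in[-\infty,\infty)$ be the logarithm of the Fuglede--Kadison determinant \cite{fk}. It satisfies $\cD(AB)=\cD(A)+\cD(B)$ and $\cD(A^*)=\cD(A)$. Along a smooth path of invertible operators, its derivative is $\re\tau(A^{-1}A')$.

For $|\re s|<a$ we put $U_s=e^{sX}Ue^{-sX}$. This operator is covariant and invertible, and $(U_s)^*=U_{-s}^{-1}$ for real $s$. Conjugation by $e^{sX}$ preserves diagonal blocks, so $\tau(U_s^{-1}\partial_sU_s)$ is constant. Hence, for real $s$,
\begin{equation}\label{index}
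\cD(U_s)=\iota s,\qquad \iota:=\tau(U^*[X,U]).
\end{equation}
The number $\iota$ is the index of $U$, see \cite{gnvw}.

\subsection{Lyapunov Exponents}

Let $\chi_-,\chi,\chi_+$ be the projectors on $n\le0$, on $1\le n\le N$ and on $n>N$. We put $G=(z-U)^{-1}$ and denote by $G_N$ the inverse of $\chi(z-U)\chi$ on $\Ran\chi$, extended by zero. For $|z|\ge1$, the transmission operators of the box are
\begin{equation}
\cT_N^\pm(z)=\chi_\pm\,(U+UG_NU)\,\chi_\mp .
\end{equation}

\head{Definition:} {\em The Lyapunov exponents to the right and to the left are}
\begin{equation}\label{lyap}
\gamma_j^\pm(z)=\lim_{N\to\infty}\min\Big\{a,\,-\frac1N\ln\mu_j(\cT_N^\pm(z))\Big\},\qquad j\ge1 .
\end{equation}
We write $\Gamma_j^\pm=\gamma_1^\pm+\dots+\gamma_j^\pm$. The existence of the limits is part of Theorem \ref{main}. The description of a Lyapunov exponent by a transmission coefficient is familiar for Schr\"odinger operators, see \cite{kos}.

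Off the unit circle, these exponents are the decay rates of the resolvent. Indeed, let $|z|>1$ and let $U_>$ be the compression of $U$ to $n>0$. Eliminating $\chi\psi$ from $(z-U)\psi=\chi_-f$, we find
\begin{equation}\label{fact}
\chi_+G\chi_-=Q_N\,\cT_N^+\,Q,\qquad Q_N=\chi_+(z-U_>)^{-1}\chi_+,\quad Q=\chi_-G\chi_- .
\end{equation}
Every contraction $A$ satisfies $\re\, z(z-A)^{-1}\ge1/2$. Thus $Q_N$ and $Q$ are bounded and boundedly invertible on their half-lines, uniformly in $N$. The other direction is similar, so $\cT_N^\pm$ may be replaced by $\chi_\pm G\chi_\mp$ in (\ref{lyap}). Since $G(z)^*=\bar z^{-1}-\bar z^{-2}G(1/\bar z)$, the decay rates of the resolvent inside the disc are
\begin{equation}\label{inside}
\gamma_j^\pm(z):=\gamma_j^\mp(1/\bar z),\qquad 0<|z|<1 .
\end{equation}

\section{Density of States}

The density of states is the probability measure $dk$ on $\T=\R/2\pi\Z$ given by $\int f(e^{i\lambda})\,dk(\lambda)=\tau(f(U))/d$. More generally, $U_s$ has a Brown measure $dk_s$ \cite{br}. This is the compactly supported probability measure on $\C$ such that
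\begin{equation}
\Psi(z,s):=\cD(z-U_s)=d\int_\C\ln|z-w|\,dk_s(w).
\end{equation}

\head{Definition:} {\em A point $z$ is regular if $\Psi(z,0)=d\int_\T\ln|z-e^{i\lambda}|\,dk(\lambda)$ is finite.}
\medskip

The non-regular points form a subset of the unit circle of zero capacity, hence of zero Lebesgue measure.

We start with a version of Szeg\H{o}'s theorem, compare \cite{lt}.

\begin{lem}\label{szego}
Let $K$ be covariant with exponentially decaying matrix elements. Let $M$ be one of $K\chi$, $K^*\chi$, $\chi K\chi$, restricted to $\Ran\chi$. Almost surely, for all continuous $f$,
\begin{equation}\label{weak}
\frac1N\sum_{j=1}^{dN}f(\mu_j(M))\to\tau(f(|K|)).
\end{equation}
For $M=K\chi$ and $M=K^*\chi$, this also holds with $f=\ln$.
\end{lem}
\head{Proof:} Since $\|[K,\chi]\|_1$ is bounded, $\tr(M^*M)^p$ differs by $O(1)$ from $\tr\chi(K^*K)^p\chi$ or from $\tr\chi(KK^*)^p\chi$. The theorems of Birkhoff and Weierstrass give (\ref{weak}).

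For $f=\ln$, the upper bound follows by taking $f(x)=\ln(x+\eta)$ and letting $\eta\downarrow0$. Jensen's inequality, applied to each eigenvector of $\chi K^*K\chi$, gives
\begin{equation}\label{jen}
\ln\det(\chi K^*K\chi)\ge\tr\chi\ln(K^*K)\chi .
\end{equation}
The right hand side is a Birkhoff sum of a function with mean $2\cD(K)$. The same argument applies to $K^*$. \ep

\begin{lem}\label{psh}
The function $\Psi$ is plurisubharmonic on $\C\times\{|\re s|<a\}$ and independent of $\operatorname{Im}s$. On $(-a,a)$, $\Psi(z,\cdot)$ is finite and convex if $z$ is regular, and identically $-\infty$ otherwise. For $z\ne0$ and real $s$,
\begin{equation}\label{sym}
\Psi(z,s)=d\ln|z|+\iota s+\Psi(1/\bar z,-s).
\end{equation}
\end{lem}
\head{Proof:} Let $K$ depend holomorphically on some parameters, with locally uniform exponential decay. The functions $u_N=N^{-1}\E\ln\|\wedge^{dN}(K\chi)\|$ are plurisubharmonic. Fischer's determinant inequality and stationarity give $u_{2N}\le u_N$. By Lemma \ref{szego}, Fatou's lemma and (\ref{jen}), $u_N\to\cD(K)$. Hence $\cD(K)$ is plurisubharmonic.

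For $K=z-U_s$, the imaginary part of $s$ acts by a unitary conjugation that commutes with $\chi$. A subharmonic function of $s$ that depends only on $\re s$ is convex or identically $-\infty$. Finally, (\ref{sym}) follows from (\ref{index}) and
$(z-U_s)^*=-\bar z\,U_{-s}^{-1}(1/\bar z-U_{-s})$. \ep

To measure finite volume errors we use, for $A$ of trace class,
\[
\ell(A)=\ln\det(1+|A|)=\ln\sum_{j\ge0}\|\wedge^jA\|_1 .
\]
It satisfies
\begin{equation}\label{ell}
\ell(A)\le\|A\|_1,\qquad \ell(AB)\le\ell(A)+\ell(B),\qquad \ell(A+B)\le\ell(A)+\ell(B).
\end{equation}
The first two are immediate, and the third is the inequality of Rotfel'd and Seiler--Simon \cite{ss}.

We call a sequence $A_N$ {\em tame} if $\lim_{\eta\downarrow0}\limsup_N\ell(\eta A_N)/N=0$. We call it {\em negligible} if $\ell(CA_N)=o(N)$ for all $C>0$. By (\ref{ell}), tameness is preserved under multiplication by tame or by bounded sequences. Also, a tame sequence multiplied by a sequence bounded in trace norm is negligible.

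If $M$ is injective on $\Ran\chi$ and $L=(M^*M)^{-1}M^*$ is its left inverse, then
\begin{equation}\label{inv}
\ell(\eta L)=\sum_{j=1}^{dN}\ln(\mu_j(M)+\eta)-\sum_{j=1}^{dN}\ln\mu_j(M).
\end{equation}

\begin{lem}\label{tame}
Let $z$ be regular, $|z|\ge1$, and let $-a<s<a$. Almost surely:

(i) $(z-U_s)\chi$ has a tame left inverse $L_{N,s}$;

(ii) $G_N$ exists and is tame, and $N^{-1}\ln|\det\chi(z-U)\chi|\to\Psi(z,0)$.
\end{lem}
\head{Proof:} Let $K=z-U_s$. As $\cD(K)$ is finite, $K\chi$ is injective on $\Ran\chi$ by (\ref{jen}). By (\ref{inv}) and Lemma \ref{szego},
\[
\ell(\eta L_{N,s})/N\to\tau(\ln(|K|+\eta))-\cD(K),
\]
which tends to zero with $\eta$. This proves (i).

Next write $\chi(1-U/z)\chi=A+iA'$ with $A,A'$ self-adjoint. Unitarity gives
\[
(1-U/z)^*(1-U/z)\le2\re(1-U/z),
\]
so that $2|z|^2A\ge\chi(z-U)^*(z-U)\chi$. Therefore $A$ is invertible on $\Ran\chi$, and $\mu_j(A^{-1/2})\le\sqrt2\,|z|\,\mu_j(L_{N,0})$. Thus $A^{-1/2}$ is tame, and so is
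\[
zG_N=A^{-1/2}\,(1+iA^{-1/2}A'A^{-1/2})^{-1}A^{-1/2}.
\]
The limit of the determinant follows from (\ref{inv}) and (\ref{weak}) with $M=\chi(z-U)\chi$, on letting $\eta\downarrow0$. \ep

\section{Thouless Formula}

For a finite measure $\nu$ on $\C$ we write
\[
\Phi_\nu(z)=\int_\C\ln\frac{|z-w|}{\max(1,|w|)}\,d\nu(w).
\]

\begin{thm}[Thouless Formula]\label{main}
Assume {\rm (H)}.

(a) Let $z$ be regular, $|z|\ge1$. The limits (\ref{lyap}) exist almost surely and are non-random and non-negative. For $0\le s<a$,
\begin{equation}\label{jensen}
\sum_{j\ge1}\big(s-\gamma_j^\pm(z)\big)_+
=d\int_\C\ln|z-w|\,dk_{\pm s}(w)-d\int_\T\ln|z-e^{i\lambda}|\,dk(\lambda).
\end{equation}

(b) Suppose $\gamma_j^\pm$ is finite at one such point, which is automatic if $a<\infty$. Then there are a constant $c_j^\pm$ and a positive measure $\nu_j^\pm$ of mass at most one such that, for all regular $z$ with $|z|\ge1$,
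\begin{equation}\label{thouless}
\Gamma_j^\pm(z)=d\int_\T\ln|z-e^{i\lambda}|\,dk(\lambda)-d\,\Phi_{\nu_j^\pm}(z)+c_j^\pm .
\end{equation}
They are given on the whole plane by
\begin{equation}\label{F}
d\,\Phi_{\nu_j^\pm}(z)-c_j^\pm=F_j^\pm(z):=\inf_{0<s<a}\big(\Psi(z,\pm s)-js\big).
\end{equation}
\end{thm}

\head{Remarks:}

i) At a regular point of the unit circle, (\ref{sym}) and (\ref{jensen}) give
\[
\sum_j(s-\gamma_j^+)_+-\sum_j(s-\gamma_j^-)_+=\iota s .
\]
Hence the non-zero exponents are the same in both directions, and the numbers of zero exponents differ by $\iota$. In particular $\iota\in\Z$.

ii) The measure $\nu_j^\pm$ cannot be omitted, even for band matrices. Let $\alpha_n$ be i.i.d.\ with $0<|\alpha_n|<1$, and let $r_n=(1-|\alpha_n|^2)^{1/2}$. For $d=2$ define $U(x,y)=(x',y')$ by
\[
x'_{n+1}=-\bar\alpha_nx_n+r_ny_n,\qquad y'_n=r_nx_n+\alpha_ny_n .
\]
Solving site by site gives $\|\cT_N^+\|=\prod_{n=1}^N|1-\bar\alpha_nz|/|z(z-\alpha_n)|$. For $|z|>1$, therefore,
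\[
\gamma_1^+(z)=\ln|z|+\E\ln|z-\alpha_0|-\E\ln|1-\bar\alpha_0z| .
\]
So the restriction of $2\nu_1^+$ to $\{|z|>1\}$ is the law of the transmission zero $1/\bar\alpha_0$. This can be any probability measure on that set.
\medskip

We postpone the proof to Section \ref{proof} and first identify the additional term in two situations.

\begin{cor}\label{band}
Let $U$ be any covariant unitary band matrix, and take $a=\infty$. Then $dk_s$ has vague limits $\nu^\pm$ as $s\to\pm\infty$. There are constants $c^\pm$ such that every $z\ne0$ with $\Phi_{\nu^\pm}(z)>-\infty$ is regular and satisfies
\begin{equation}\label{tband}
\sum_{j:\,\gamma_j^\pm(z)<\infty}\gamma_j^\pm(z)
=d\int_\T\ln|z-e^{i\lambda}|\,dk(\lambda)-d\,\Phi_{\nu^\pm}(z)+c^\pm .
\end{equation}
\end{cor}
\head{Proof:} We treat the upper sign and call the left hand side $\Sigma(z)$. The rank of $\cT_N^\pm$ is bounded, and so is the number of finite exponents. By (\ref{jensen}), (\ref{inside}) and (\ref{sym}), for each regular $z\ne0$ there is an integer $p(z)$ such that
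\[
\Psi(z,s)=\Psi(z,0)+p(z)s-\Sigma(z)\quad\mbox{for large }s .
\]
Let $p\ge0$ be the largest integer with $F_p^+\not\equiv-\infty$. Since $F_{p+1}^+\equiv-\infty$, we have $p(z)\le p$. By convexity, $\Psi(z,s)-ps$ is then non-increasing in $s$ for $z\neq0$, and by subharmonicity for $z=0$ as well.

Thus $\Psi(\cdot,s)-ps$ decreases to $F_p^+$, and the convergence holds in $L^1_{\rm loc}$. The Riesz measures therefore converge vaguely, and $F_p^+=d\,\Phi_{\nu^+}-c^+$ as in (\ref{F}). Where $F_p^+(z)$ is finite, $z$ is regular by Lemma \ref{psh} and $p(z)=p$. At such a point $F_p^+(z)=\Psi(z,0)-\Sigma(z)$. \ep

\head{Remark:} Let us recover (\ref{joye}). There $d=2$ and $U=U'U''$, where $U'$ and $U''$ are direct sums of $2\times2$ unitary blocks, shifted by one site, with off-diagonal entries of modulus $t$. We may replace $X$ by half the scalar position, since this conjugates $U_s$ by an invertible covariant operator. Then $\cD(U'_s)=0$ and
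\[
\Psi(z,s)=\cD\big(z(U'_s)^{-1}-U''_s\big).
\]
The last operator is tridiagonal. After division by $e^{s/2}$, it converges in norm to a shift whose weights have moduli $t$ and $t|z|$ alternately. Hence $\Psi(z,s)-s\to\ln(t^2|z|)$, that is, $p=1$, $\nu^+=\delta_0/2$ and $c^+=\ln(1/t^2)$.

Off the circle, $\gamma_1^+$ is the decay rate of the square summable solution, which is $\gamma$ by Oseledets' theorem. Both functions are subharmonic, so they agree on the circle too.
\medskip

We now turn to monodromy operators. Let $d=1$, $\kappa>0$, $g\in\R$, and let $v:\Omega\times[0,1]\to\R$ be bounded and measurable. Let $U_\omega$ be the propagator from time $0$ to time $1$ of
\begin{equation}
(H_\omega(t)\psi)(n)=\kappa\big(\psi(n+1)+\psi(n-1)\big)+g\,v(S^n\omega,t)\psi(n).
\end{equation}

\begin{thm}\label{driven}
Let $|z|\ge1$. For every $g$ with $|g|(\sup v-\inf v)<\pi$, and for all other $g$ outside a set of zero capacity, the point $z$ is regular, all exponents are finite, and
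\begin{equation}\label{tdriven}
\lim_{j\to\infty}\Big(\Gamma_j^\pm(z)-j\ln\frac{\pi j}{e\kappa}\Big)
=\int_\T\ln|z-e^{i\lambda}|\,dk(\lambda)-\frac12\ln|z| .
\end{equation}
\end{thm}
\head{Remark:} There is no restriction on $\kappa$. The exceptional set of couplings may depend on $z$, and we do not know whether it can be non-empty.

\head{Proof:} We use the following asymptotics, proven in the Appendix.
\begin{prop}\label{asym}
For $g$ as in Theorem \ref{driven},
\[
\Psi(z,\pm s)=\kappa e^s/\pi+\tfrac12\ln|z|+o(1)\quad\mbox{as }s\to+\infty .
\]
\end{prop}
In particular $z$ is regular, by Lemma \ref{psh}. The minimum of $\kappa e^s/\pi-js$ is $-j\ln(\pi j/(e\kappa))$, attained at $e^s=\pi j/\kappa$. On a bounded range of $s$, we have $\Psi(z,\pm s)-js\ge-Cj$, so such $s$ play no role for large $j$. Hence
\[
F_j^\pm(z)=-j\ln\frac{\pi j}{e\kappa}+\frac12\ln|z|+o(1),
\]
and (\ref{thouless}) gives (\ref{tdriven}). \ep

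\subsection{Proof of Thouless Formula}\label{proof}

We treat the upper sign. For the lower one, change $s$ to $-s$ and exchange the two ends of the box. Fix a regular $z$ with $|z|\ge1$ and put $h(s)=\Psi(z,s)-\Psi(z,0)$. For $0\le\sigma<a$ we introduce the weighted transmission operators
\[
\cT_{N,\sigma}=e^{\sigma(X-N)}\,\cT_N^+\,e^{-\sigma X}.
\]
They are of trace class, and their singular values are non-decreasing in $\sigma$.

\begin{prop}\label{key}
For $s,\sigma\in[0,a)$, almost surely $N^{-1}\ell(e^{sN}\cT_{N,\sigma})\to h(s)$.
\end{prop}
\head{Proof:} Let $K=z-U_s$ and $M=\chi K\chi$. The matrix $M$ is similar to $\chi(z-U)\chi$. By Lemma \ref{tame}, it is invertible and $N^{-1}\ln|\det M|\to\Psi(z,0)$.

{\em Upper bound.} Let $\varphi$ be continuous with $\varphi(0)=0$, with slope $s$ on $[0,N]$ and slope $\sigma$ elsewhere. With $U_\varphi=e^{\varphi(X)}Ue^{-\varphi(X)}$,
\[
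e^{sN}\cT_{N,\sigma}=\chi_+U_\varphi\chi_-+(\chi_+U_\varphi\chi)\,M^{-1}(\chi U_\varphi\chi_-).
\]
For fixed $C,\eta>0$, (\ref{trace}) and (\ref{ell}) give $\ell(Ce^{sN}\cT_{N,\sigma})\le\ell(\eta M^{-1})+O(1)$. By (\ref{inv}) and (\ref{weak}),
\[
N^{-1}\ell(\eta M^{-1})\to\tau(\ln(|K|+\eta))-\Psi(z,0).
\]
Letting $\eta\downarrow0$, we get
\begin{equation}\label{up}
\limsup_N N^{-1}\ell(Ce^{sN}\cT_{N,\sigma})\le h(s)\quad\mbox{for all }C>0 .
\end{equation}
This settles the case $s=0$, so we assume $s>0$ from now on.

{\em Lower bound for $\sigma=s$.} Put $B=\chi K(1-\chi)$ and $\Pi=M^{-1}B$. Then
\[
\det(\chi KK^*\chi)=\det(MM^*+BB^*)=|\det M|^2\det(1+\Pi\Pi^*).
\]
Since $\ln\det(1+\Pi\Pi^*)\le2\ell(\Pi)$, Lemma \ref{szego} yields $\liminf_N\ell(\Pi)/N\ge h(s)$. On the other hand,
\[
K\chi\Pi=B+\sum_{\alpha,\beta=\pm}(e^{sX}\chi_\alpha U\chi)\,G_N\,(\chi U\chi_\beta e^{-sX}).
\]
The operator $B$ is bounded in trace norm. For $(\alpha,\beta)=(-,-)$ and $(-,+)$, so are the two brackets. The same is true for $(+,+)$ after replacing $X$ by $X-N$ in both brackets. As $G_N$ is tame, these three terms are negligible. The term $(+,-)$ differs from $e^{sN}\cT_{N,s}$ by $\chi_+U_s\chi_-$, which is bounded in trace norm.

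Now $\Pi=L_{N,s}K\chi\Pi$, so that
\[
\ell(\Pi)\le\ell(\eta L_{N,s})+\ell(\eta^{-1}e^{sN}\cT_{N,s})+o(N).
\]
Because $L_{N,s}$ is tame, for every $\delta>0$ there is $C$ with
\begin{equation}\label{low}
\liminf_N N^{-1}\ell(Ce^{sN}\cT_{N,s})\ge h(s)-\delta .
\end{equation}

{\em Removal of the weights.} The function $(x,\sigma)\mapsto\ell(e^x\cT_{N,\sigma})$ is convex. This is the three lines theorem for the trace norm of $\bigoplus_j\wedge^j(e^x\cT_{N,\sigma})$, since the imaginary parts of $x$ and $\sigma$ only produce unitary factors. Choose $s'\in(s,a)$ and put $\vartheta=s/s'$. Then
\[
\ell(Ce^{sN}\cT_{N,s})\le(1-\vartheta)\,\ell(e^{sN}\cT_{N,0})+\vartheta\,\ell(C^{1/\vartheta}e^{sN}\cT_{N,s'}).
\]
We apply (\ref{low}) on the left and (\ref{up}) to the last term, and let $\delta\downarrow0$. This gives $\liminf_N N^{-1}\ell(e^{sN}\cT_{N,0})\ge h(s)$. Monotonicity in $\sigma$ and (\ref{up}) complete the proof. \ep

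\head{Proof of Theorem \ref{main}:} Fix $\sigma\in[0,a)$ and put
\[
\gamma_{j,N}=-N^{-1}\ln\mu_j(\cT_{N,\sigma}),\qquad f_N(s)=\sum_j(s-\gamma_{j,N})_+ .
\]
For $x\ge0$ and $y>0$, concavity of the logarithm gives
\[
0\le\ln(1+x)-\ln^+x\le\min(x,1)\le\frac{\ln(1+yx)}{\ln(1+y)} .
\]
We take $x=e^{sN}\mu_j(\cT_{N,\sigma})$ and $y=e^{(s'-s)N}$ with $s<s'<a$, and sum over $j$. By Proposition \ref{key},
\[
0\le\ell(e^{sN}\cT_{N,\sigma})-Nf_N(s)\le\frac{\ell(e^{s'N}\cT_{N,\sigma})}{(s'-s)N}=O(1).
\]
So almost surely $f_N(s)\to h(s)$ for all rational $s\in[0,a)$, and by monotonicity for all $s\in[0,a)$.

These functions are convex. Hence the left derivatives $\#\{j:\gamma_{j,N}<s\}$ converge to $h'(s)$ at each point of $(0,a)$ where $h$ is differentiable. In particular $h'$ is integer valued. Also $\liminf_N\gamma_{1,N}\ge0$, because $f_N(0)\to0$. It follows that
\begin{equation}\label{weighted}
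\min\{a,\gamma_{j,N}\}\to\gamma_j^+(z):=\inf\{s\in(0,a):h'(s)\ge j\},
\end{equation}
with $\inf\emptyset=a$. The limit does not depend on $\sigma$. Integrating $h'$ gives (\ref{jensen}), and (a) is proven.

By (\ref{jensen}), $h(s)-js\ge-\Gamma_j^+(z)$, with equality in the limit $s\to\gamma_j^+(z)$. Therefore
\[
\Gamma_j^+(z)=\Psi(z,0)-F_j^+(z).
\]
Kiselman's minimum principle \cite{ki} states that if a plurisubharmonic function on $\C\times\{0<\re s<a\}$ is independent of $\operatorname{Im}s$, then its infimum over $s$ is subharmonic or identically $-\infty$. So $F_j^+$ is subharmonic on $\C$, by Lemma \ref{psh} and the hypothesis of (b). Moreover, $F_j^+(z)\le\Psi(z,0)\le d\ln(1+|z|)$.

A subharmonic function with this growth has Riesz mass at most $d$. By Hadamard's representation \cite[Chap.~4]{hk}, it has the form $d\,\Phi_\nu-c$. This proves (b). \ep

\section{Absolutely Continuous Spectrum}

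Let $\Theta_n$ be the projector on the sites larger than $n$. Pearson's theorem \cite[Chap.~6]{ya} states that $U^{-m}JU^mP_{ac}$ converges strongly as $m\to\infty$ if $J$ is bounded and $[U,J]$ is of trace class. Following Davies and Simon \cite{ds}, we put
\[
P^+=\mbox{s-}\!\lim_{m\to\infty}U^{-m}\Theta_nU^mP_{ac},\qquad P^-=P_{ac}-P^+ .
\]
The operator $P^+$ is independent of $n$ and commutes with $U$. It is an orthogonal projector, since $\|P^+u\|^2=\langle u,P^+u\rangle$ for all $u$. Thus $P^\pm$ split the a.c.\ subspace into the states escaping to the right and to the left. Let $m^\pm(\lambda)$ be the spectral multiplicity of $U$ on $\Ran P^\pm$. The multiplicity of the a.c.\ spectrum is $m^++m^-$.

\begin{thm}\label{kotani}
Assume {\rm (H)}. Almost surely, for Lebesgue almost every $\lambda$,
\[
m^\pm(\lambda)=\#\{j:\gamma_j^\pm(e^{i\lambda})=0\}.
\]
\end{thm}

\head{Remarks:}

i) It follows that $m^+-m^-=\iota$. In particular, a non-zero index forces a.c.\ spectrum on the whole circle, in agreement with \cite{abj2}.

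ii) The Theorem applies to $U=e^{-i\eps H}$ with $\eps\|H\|<\pi$. So it also gives the a.c.\ multiplicity of any covariant self-adjoint $H$ with exponentially decaying matrix elements.

iii) Exponential decay cannot be replaced by subexponential decay. Let $q\ge0$ be even and subadditive, with $q(n)=o(|n|)$. Let $V$ be the convolution by $\delta e^{-q(n)}/(1+n^2)$, with $\delta>0$ small, and let
\[
U=\begin{pmatrix}V&\sqrt{1-V^2}\\ \sqrt{1-V^2}&-V\end{pmatrix}.
\]
Then $\|U(n,m)\|\le Ce^{-q(n-m)}$, and the spectrum is $\{\pm1\}$. Since $U$ is self-adjoint, (\ref{fact}) holds with bounded factors for $|z|=1$, $z\ne\pm1$. As $G=(z+U)/(z^2-1)$, we get $\|\cT_N^+(z)\|=e^{o(N)}$. The decay rate vanishes although there is no a.c.\ spectrum.
\medskip

By reflection it suffices to treat the upper sign. Fix $\sigma\in(0,a)$ and put $B_n=e^{-\sigma|X-n|}$. We write $z=\rho e^{i\lambda}$ with $\rho>1$, and $\eps=\rho^2-1$. The first lemma expresses $m^+$ through the resolvent and is proven in the Appendix.

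\begin{lem}\label{mult}
Fix $\omega$ and $n$, and let $B$ be Hilbert--Schmidt. As $\rho\downarrow1$, $\sqrt\eps\,\mu_j(\Theta_nG(z)B)$ converges in Lebesgue measure to a function $\beta_j(\lambda,B)$ independent of $n$. For almost every $\lambda$,
\[
m^+(\lambda)\ge j\iff\beta_j(\lambda,B_0)>0\iff\beta_j(\lambda,\chi_I)>0\ \mbox{ for some finite }I .
\]
\end{lem}

The second lemma takes the place of the inequalities for Weyl matrices in \cite{ks}.

\begin{lem}\label{ineq}
Let $b_j(z,\omega)=\mu_j(\Theta_0G_\omega(z)B_0)$. There is $C$ such that, for all $|z|>1$,
\[
\E\,\frac1{1+b_j(z,\cdot)^2}\le C\,\Gamma_j^+(z).
\]
\end{lem}
\head{Proof:} We may assume $\gamma_j^+(z)<a$, the claim being trivial otherwise. Let $\mathcal V$ be the span of the first $j$ right singular vectors of $\chi_+G\chi_-$. On $\mathcal V\subset\Ran\chi_-$ consider the positive definite forms
\[
A_n(f)=\sum_{m\ge n}\|B_m\psi\|^2,\qquad\psi=Gf .
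\]
Summing the weights, we have
\begin{equation}\label{forms}
\|\Theta_n\psi\|^2\le A_n(f)\le C\big(\|\Theta_n\psi\|^2+\|B_n\psi\|^2\big).
\end{equation}
Hence $\det A_0$ is bounded in $N$. By (\ref{fact}) and Theorem \ref{main}, almost surely
\[
\det A_N\ge\exp\big(-2N\Gamma_j^+(z)-o(N)\big).
\]

By (H), $[\Theta_n,U]=B_nC_nB_n$ with $\|C_n\|\le C$. For $n\ge0$ we have $\Theta_n(z-U)\psi=0$, so that $(z-U)\Theta_n\psi=[\Theta_n,U]\psi$. Therefore
\[
\Theta_n\psi=(\Theta_nGB_n)\,C_nB_n\psi .
\]
Choose $f\in\mathcal V\setminus\{0\}$ such that $C_nB_n\psi$ is orthogonal to the first $j-1$ right singular vectors of $\Theta_nGB_n$. By covariance, $\|\Theta_n\psi\|\le C\,b_j(z,S^n\omega)\|B_n\psi\|$. With (\ref{forms}) this gives
\[
A_n(f)-A_{n+1}(f)=\|B_n\psi\|^2\ge\frac{c\,A_n(f)}{1+b_j(z,S^n\omega)^2},
\]
where $c>0$ does not depend on $z$. Since $A_{n+1}\le A_n$ on all of $\mathcal V$, we conclude that
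\[
\ln\det A_n-\ln\det A_{n+1}\ge\frac{c}{1+b_j(z,S^n\omega)^2}.
\]
It remains to sum over $0\le n<N$ and apply Birkhoff's theorem. \ep

\head{Proof of Theorem \ref{kotani}:} Let $Z_j$ be the set of $\lambda$ such that $e^{i\lambda}$ is regular and $\gamma_j^+(e^{i\lambda})=0$.

We first show that $m^+\ge j$ almost everywhere on $Z_j$, which we may assume non-empty. For any $w\in\C$,
\[
|\rho e^{i\lambda}-w|^2-\rho|e^{i\lambda}-w|^2=(\rho-1)(\rho-|w|^2).
\]
So the function $\ln|\rho e^{i\lambda}-w|-\ln|e^{i\lambda}-w|-\frac12\ln\rho$ has constant sign in $\lambda$. By Jensen's formula, its mean has modulus at most $\frac12\ln\rho$. We apply this to both integrals in the Thouless formula (\ref{thouless}) and obtain
\[
\int_\T|\Gamma_j^+(\rho e^{i\lambda})-\Gamma_j^+(e^{i\lambda})|\,\frac{d\lambda}{2\pi}\le2d\ln\rho\le d\,\eps .
\]
Lemma \ref{ineq} now gives
\[
\int_{Z_j}\E\,\frac{1}{\eps+\eps\,b_j(\rho e^{i\lambda},\cdot)^2}\,d\lambda\le C .
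\]
By Lemma \ref{mult} and Fatou's lemma, almost surely $\beta_j(\lambda,B_0)^{-2}$ is integrable over $Z_j$. Hence $m^+\ge j$ almost everywhere on $Z_j$.

For the converse, let $I\subset(-\infty,0]$ be finite. By (\ref{fact}),
\[
\sqrt\eps\,\Theta_NG\chi_I=(\sqrt\eps\,Q_NB_N)\;\cT_{N,\sigma}(z)\;(B_0Q\chi_I).
\]
As $U_>$ is a contraction, Parseval's identity gives
\[
\int_\T\eps\|Q_NB_N\|_2^2\,\frac{d\lambda}{2\pi}\le\|B_0\|_2^2 .
\]
Each matrix element of $G$ is the Cauchy transform of a measure of variation at most one. By Kolmogorov's inequality, the square root of its modulus has bounded integral in $\lambda$. Summing with the weights $B_0$, we get $\int\|B_0Q\chi_I\|^{1/2}d\lambda\le C_I$.

Hence the product of the norms of the two outer factors exceeds $A$ only on a set of measure at most $\eta(A)$. Here $\eta(A)\to0$ as $A\to\infty$, uniformly in $N$ and $\rho$. For fixed $N$, $\cT_{N,\sigma}(z)$ is rational in $z$. Letting $\rho\downarrow1$, we obtain for all $\delta>0$
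\[
\big|\{\lambda\notin Z_j:\beta_j(\lambda,\chi_I)>2\delta\}\big|
\le\eta(A)+\big|\{\lambda\notin Z_j:\mu_j(\cT_{N,\sigma}(e^{i\lambda}))\ge\delta/A\}\big| .
\]
By (\ref{weighted}) and Fubini's theorem, the last term almost surely tends to zero as $N\to\infty$. We then let $A\to\infty$ and find $\beta_j(\lambda,\chi_I)=0$ almost everywhere outside $Z_j$. By covariance, this holds almost surely for every finite $I\subset\Z$. Lemma \ref{mult} gives $m^+<j$ almost everywhere outside $Z_j$. \ep

\section{Appendix}

\head{Proof of Proposition \ref{asym}:} By reflection we consider the upper sign only. Let $(T\psi)(n)=\psi(n-1)$, let $V(t)$ be the multiplication by $v(S^n\omega,t)$, and let $R=\kappa e^s$. Then $U_s$ is the propagator of
\[
RT+W(t),\qquad W(t)=gV(t)+\kappa^2R^{-1}T^* .
\]
We allow $g$ to be complex. Write $z=e^{-iE}$. One of the points $R_0\in\{0,\pi\}$ is at distance at least $\pi/2$ from $\pm\re E+2\pi\Z$. Until the last step we restrict $R$ to large values in $R_0+2\pi\N$, so that
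\begin{equation}\label{gap}
\inf_{k\in\Z}\big||E+2\pi k|-R\big|\ge\pi/2-o(1).
\end{equation}

{\em The case $W=0$.} Put $x(\theta)=z\exp(iRe^{i\theta})$. Then $|x|=|z|e^{-R\sin\theta}$, and $|x-1|\ge c>0$ by (\ref{gap}). Up to errors $O(e^{-R|\sin\theta|})$, we thus have
\[
\ln|z-z/x|=\max(\ln|z|,R\sin\theta),\qquad (x-1)^{-1}=-\mathbf 1_{\{\sin\theta>0\}} .
\]
Let $\phi=(ze^{iRT}-1)^{-1}$. Integration over $\theta$ gives
\begin{equation}\label{free}
\cD(z-e^{-iRT})=\frac R\pi+\frac12\ln|z|+O(R^{-1}),\qquad\tau(\phi)=-\frac12+O(R^{-1}),
\end{equation}
and $\|\phi\|$ is bounded. With $\bar v=\E\int_0^1v\,dt$, we define
\[
h_R(g)=\cD(z-U_s)-\cD(z-e^{-iRT})+\re(ig\bar v/2).
\]
This function is subharmonic in $g$, by the proof of Lemma \ref{psh}. Its last term vanishes for real $g$.

{\em A perturbation determinant.} Fix $R$ and $g$, and divide $[0,1]$ into $m$ equal intervals $I_l$. The propagator over $I_l$ is $e^{-iRT/m}(1+w_l)$, where
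\[
w_l=-i\int_{I_l}W(t)\,dt+O(m^{-2}).
\]
We work on $l^2(\Z)\otimes\C^m$, with the trace $\tau_m=\tau\otimes\tr$ and the corresponding $\cD_m$. Let $J$ be the cyclic shift $l\mapsto l+1$, and put
\[
w=\operatorname{diag}(w_l),\qquad Z=e^{i(E-RT)/m}\otimes J,\qquad Y=(1-Z)^{-1}Zw .
\]
Block Gaussian elimination gives $\cD_m(1-Z(1+w))=\cD(1-U_s/z)$, and likewise for $w=0$. Since $1-Z(1+w)=(1-Z)(1-Y)$, we have for every $m$
\[
h_R(g)=\cD_m(1-Y)+\re(ig\bar v/2).
\]

The operator $Z$ is normal, with spectral values $e^{iy/m}$, where $y=E+2\pi k-Re^{i\theta}$ and $-m/2<k\le m/2$. For large $m$, $|e^{-iy/m}-1|^{-1}\le m/|y|+C$. Moreover,
\[
\int_\T|y|^{-2}\frac{d\theta}{2\pi}=\big||E+2\pi k|^2-R^2\big|^{-1}.
\]
By (\ref{gap}), the sum of these integrals over $k$ is $O(\delta_R)$, where $\delta_R=R^{-1}\ln R$. Therefore
\begin{equation}\label{Y}
\limsup_m\|Y\|\le\frac{|g|\,\|v\|_\infty+\kappa^2/R}{\pi/2-o(1)},\qquad
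\limsup_m\tau_m(Y^*Y)\le C(1+|g|^2)\delta_R .
\end{equation}
The diagonal blocks of $(1-Z)^{-1}Z$ are equal to $\phi$. As $V(t)$ is diagonal, $\tau(\phi V(t))=\tau(\phi)\,\E v(\cdot,t)$. So by (\ref{free}),
\[
\lim_m\tau_m(Y)=-i\int_0^1\tau(\phi W(t))\,dt=\frac{ig\bar v}2+O\Big(\frac{1+|g|}R\Big).
\]
The inequality $\ln u\le u-1$, applied to $|1-Y|^2$, gives $\cD_m(1-Y)\le-\re\tau_m(Y)+\frac12\tau_m(Y^*Y)$. Hence
\begin{equation}\label{hup}
h_R(g)\le C(1+|g|^2)\delta_R\quad\mbox{for all }g\in\C .
\end{equation}

{\em Small oscillation.} Adding a constant to $v$ multiplies $U$ by a phase. In the first case of Theorem \ref{driven} we may therefore assume $|g|\,\|v\|_\infty<\pi/2$. By (\ref{Y}), $\|Y\|\le q<1$ for large $R$ and $m$. Then
\[
\cD_m(1-Y)=-\re\sum_{p\ge1}\frac{\tau_m(Y^p)}p,\qquad|\tau_m(Y^p)|\le q^{p-2}\tau_m(Y^*Y)\quad(p\ge2).
\]
It follows that $h_R(g)=O(\delta_R)$.

{\em General coupling.} Fix $A>0$. By (\ref{hup}), $u_R=C_A\delta_R-h_R$ is non-negative and superharmonic on $|g|<2A$ for a suitable $C_A$. By the previous step, $u_R(0)=O(\delta_R)$.

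Let $\varrho$ be a probability measure on $|g|\le A$ whose logarithmic potential is locally bounded. Then $\int u_R\,d\varrho\le C\,u_R(0)$. Indeed, by the Riesz decomposition it suffices to check this for positive harmonic functions and for Green functions of the disc. For the former, and for Green functions with pole in $|g|>3A/2$, it is Harnack's inequality. For the other poles it follows from the bound on the potential.

Consequently $\int|h_R|\,d\varrho=O(\delta_R)$. Take $R_n=R_0+2\pi\lfloor n^{3/2}\rfloor$, so that $\sum_n\delta_{R_n}<\infty$. Then $h_{R_n}(g)\to0$ for $\varrho$-almost every $g$. Every Borel set of positive capacity carries such a measure for some $A$, namely the equilibrium measure of a compact subset. So $h_{R_n}(g)\to0$ outside a set of zero capacity.

{\em Interpolation.} In both cases, (\ref{free}) proves the claim along $s_n=\ln(R_n/\kappa)$. We have $s_{n+1}-s_n\sim3/(2n)$ and $R_n(s_{n+1}-s_n)^2\to0$. Thus, on $[s_{n-1},s_{n+1}]$, the function $\kappa e^s/\pi+\frac12\ln|z|$ is within $o(1)$ of an affine function. The convex function $\Psi(z,\cdot)$ is within $o(1)$ of the same affine function at the three asymptotically equidistant points $s_{n-1},s_n,s_{n+1}$. By convexity this holds on the whole interval. \ep

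\head{Proof of Lemma \ref{mult}:} We expand $G(z)=\sum_{m\ge0}z^{-m-1}U^m$. By Parseval's identity,
\[
\eps\int_\T\|(\Theta_nGP_{ac}-GP^+)B\|_2^2\,\frac{d\lambda}{2\pi}
=\eps\sum_{m\ge0}\rho^{-2m-2}\|(\Theta_nU^mP_{ac}-U^mP^+)B\|_2^2 .
\]
The right hand side is an Abel mean of a null sequence, so it tends to zero. Next, $\eps\|G(1-P_{ac})B\|_2^2$ is the Poisson integral of a finite singular measure, so it tends to zero almost everywhere. We may therefore replace $\Theta_nGB$ by $GP^+B$.

Represent $U$ on $\Ran P^+$ as multiplication by $e^{i\lambda}$ on $\int^\oplus\mathfrak h_\lambda\,d\lambda/2\pi$, where $\dim\mathfrak h_\lambda=m^+(\lambda)$. Then $P^+B$ is given by Hilbert--Schmidt operators $B(\lambda)$ with values in $\mathfrak h_\lambda$, and $\int\|B(\lambda)\|_2^2\,d\lambda<\infty$.

The operator $\eps\,(GP^+B)^*(GP^+B)$ is the Poisson integral of $B(\lambda)^*B(\lambda)$. It converges to this function in $L^1$, with values in the trace class. This proves the convergence, with $\beta_j(\lambda,B)=\mu_j(B(\lambda))$.

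Finally, for almost every $\lambda$, the images of the canonical basis vectors span a dense subspace of $\mathfrak h_\lambda$. This gives the two equivalences. \ep

\end{document}
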